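\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}

\begin{document}

\begin{center}
\Large{Locally uniformly rotund renormings and Fedorchuk compacts\\ of countable spectral height}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}
{\bf Abstract}
\end{center}
\bigskip

We prove that $C(X)$ has an equivalent pointwise lower semicontinuous locally uniformly rotund norm for every Fedorchuk compact $X$ of countable spectral height. This answers a question of Manev, and the bound on the height is sharp. More generally, the conclusion holds for the limit of any countable continuous inverse system which starts from a point and has fully closed neighboring projections, if the fibers are Eberlein compacts, or are first countable and satisfy the conclusion themselves. Under Jensen's principle $\diamondsuit$ we show that a topological condition on the fibers is necessary. This gives a consistent negative answer to a second question of Manev.

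\bigskip

\section{INTRODUCTION}

A norm on a Banach space is locally uniformly rotund (LUR) if the conditions $\|x_n\|\to\|x\|$ and $\|x_n+x\|\to2\|x\|$ force $\|x_n-x\|\to0$. Throughout, compacts are Hausdorff and functions are real valued. We write $\cL$ for the class of compacts $X$ such that $C(X)$ has an equivalent pointwise lower semicontinuous LUR norm. Our basic tool is the covering criterion of Molt\'o, Orihuela and Troyanski [12], in the form due to Raja [14]; see also [13].

\medskip
{\bf Theorem 1.1.} {\it A compact $X$ belongs to $\cL$ if and only if for every $\varepsilon>0$ one can write $C(X)=\bigcup_{n}E_n$ so that each $f\in E_n$ lies in a pointwise open half-space $H$ with $\diam(H\cap E_n)<\varepsilon$.}
\medskip

The class $\cL$ contains the Valdivia compacts, hence the Eberlein and the metrizable ones [2, Corollary VII.1.10]. Haydon and Rogers [8] found LUR norms on $C(X)$ for scattered $X$ of countable height. Haydon, Jayne, Namioka and Rogers [7] proved that the space of continuous functions on the lexicographic cube $[0,1]^\gamma$ is LUR renormable exactly when $\gamma$ is countable. The compacts in the last two results are obtained by iterating maps of the following kind (see [3]).

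\medskip
{\bf Definition 1.2.} {\it A continuous surjection of compacts $\pi:X\to Y$ is fully closed if $\pi(A)\cap\pi(B)$ is finite whenever $A,B\subset X$ are closed and disjoint.}
\medskip

Fedorchuk compacts are built from a point by a transfinite sequence of fully closed maps with metrizable fibers. The least length of such a construction is the spectral height (Definition 2.1). Gul'ko, Ivanov, Shulikina and Troyanski [5] showed that Fedorchuk compacts of spectral height $3$ are in $\cL$. Manev [10] proved that $X\in\cL$ if $X$ has a fully closed map whose range and fibers are in $\cL$, which settles all finite heights. In [11] he reached countable heights under the additional assumption that {\it all} projections of the system, and not only the neighboring ones, are fully closed. This is a real restriction on the system, since fully closed maps are not stable under composition [3, II.1.12].

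Two questions are posed in [10, Section 5]. The first asks whether every Fedorchuk compact of countable spectral height is in $\cL$. The second asks whether LUR renormability still follows when the fibers $M$ are not assumed metrizable, but only to have $C(M)$ LUR renormable. We answer the first question completely.

\medskip
{\bf Theorem 1.3.} {\it If $X$ is a Fedorchuk compact of countable spectral height, then $C(X)$ admits an equivalent pointwise lower semicontinuous LUR norm.}
\medskip

The range of heights is optimal. The lexicographic cube $[0,1]^{\omega_1}$ is a Fedorchuk compact given by a system of length $\omega_1$ (see [10]), and by [7] its space of continuous functions has no equivalent LUR norm.

For the second question we need one more notion.

\medskip
{\bf Definition 1.4.} {\it A point $s$ of a compact $M$ is tame if $M\setminus\{s\}$ is covered by countably many point-finite families of open sets whose closures do not contain $s$.}
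\medskip

Equivalently, $M\setminus\{s\}$ is $\sigma$-metacompact. Our main result is the following.

\medskip
{\bf Theorem 1.5.} {\it Let $\gamma$ be a countable ordinal and let $\{X_\alpha,\pi^\beta_\alpha:\alpha\le\beta\le\gamma\}$ be a continuous inverse system of compacts with fully closed projections $\pi^{\alpha+1}_\alpha$. Assume that

(i) for every $\alpha<\gamma$, the fibers of $\pi^{\alpha+1}_\alpha$ belong to $\cL$;

(ii) for all but finitely many $\alpha<\gamma$, every point of every fiber of $\pi^{\alpha+1}_\alpha$ is tame in that fiber.

Then $X_\gamma\in\cL$ if and only if $X_0\in\cL$.}

\medskip
{\bf Corollary 1.6.} {\it Let the system be as in the first sentence of Theorem 1.5, with $X_0\in\cL$. If each fiber of each $\pi^{\alpha+1}_\alpha$ is an Eberlein compact or a first countable member of $\cL$, then $X_\gamma\in\cL$.}
\medskip

For finite $\gamma$ condition (ii) is void, so Theorem 1.5 contains the main theorem of [10]. Corollary 1.6 contains Theorem 1.3, and hence the main theorems of [5] and [11]. It also contains the Haydon--Rogers theorem, because a scattered compact of countable height is the limit of a countable system whose nontrivial fibers are one-point compactifications of discrete sets [10, Section 5].

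Our last theorem shows that (ii) cannot be removed, even if it fails at just one point of each level.

\medskip
{\bf Theorem 1.7.} {\it Assume $\diamondsuit$. There are a compact $K\in\cL$, first countable at all its points but one, and an inverse sequence of compacts $X_0\leftarrow X_1\leftarrow\cdots$ with limit $Z$ such that:

(a) $X_0$ is a point and $X_n\in\cL$ for all $n$;

(b) each projection $X_{n+1}\to X_n$ has exactly one nontrivial fiber (so it is fully closed), and this fiber is homeomorphic to $K$;

(c) $C(Z)$ has no equivalent strictly convex norm.}
\medskip

Thus the second question of [10] has no positive answer in ZFC. We do not know whether a counterexample exists without additional axioms.

In Section 2 we show that only finitely many oscillations of a function are large on the highest level where any of them is large. Section 3 contains the rules for combining slices. In Section 4 we remove the large oscillations one at a time, from the top down, and prove Theorem 1.5. A descent of this type goes back to [8], and the use of fiberwise oscillations comes from [5]. Section 5 contains the counterexample.

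\section{FEDORCHUK COMPACTS}

A well-ordered inverse system is continuous if at each limit ordinal its space is the limit of the preceding ones. The next definition is due to Ivanov [9].

\medskip
{\bf Definition 2.1.} {\it A Fedorchuk compact is the limit of a well-ordered continuous inverse system of compacts which starts from a point and whose neighboring projections are fully closed with metrizable fibers. Its spectral height is the least length of such a system.}
\medskip

We may always append the limit to a system as its last term. So Theorem 1.3 is a special case of Corollary 1.6.

\medskip
{\bf Proof of Corollary 1.6 from Theorem 1.5.} If $s$ is a $G_\delta$-point of $M$, take a continuous $\varphi\ge0$ which vanishes only at $s$. The sets $\{\varphi>1/n\}$ show that $s$ is tame. If $M$ is an Eberlein compact, then $M\in\cL$ and we may regard $M$ as a weakly compact subset of some $c_0(\Gamma)$. For fixed $n$ the sets $\{y\in M:|y(i)-s(i)|>1/n\}$, $i\in\Gamma$, form a point-finite family. These families show that every $s\in M$ is tame. $\Box$
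\medskip

We shall use three known facts. When $\pi:X\to Y$ is a continuous surjection of compacts, we identify $C(Y)$ with the subspace of $C(X)$ of functions constant on the fibers.

\medskip
{\bf Proposition 2.2.} {\it Let $\pi:X\to Y$ be a continuous surjection of compacts and let $f\in C(X)$.

(a) $\dist(f,C(Y))=\frac12\sup_{y\in Y}\osc_{\pi^{-1}(y)}f$.

(b) If $\pi$ is fully closed and $\varepsilon>0$, then $\osc_{\pi^{-1}(y)}f\ge\varepsilon$ for only finitely many $y$.

(c) If $\pi$ is fully closed, then every continuous function on a fiber of $\pi$ extends to a continuous function on $X$ which is constant on each of the other fibers.}
\medskip

Part (a) is classical; a proof is in [11, Section 2]. Part (b) is [5, Proposition 3.1]. Part (c) is in [10, Section 4]. It follows from the Tietze theorem, because collapsing each of the other fibers to a point gives a Hausdorff space [3, II.1.6].

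By a {\it system} we now mean a continuous inverse system $\{X_\alpha,\pi^\beta_\alpha:\alpha\le\beta\le\gamma\}$ of compacts with $\gamma$ countable and all $\pi^{\alpha+1}_\alpha$ fully closed. We put $X=X_\gamma$ and regard the $X_\alpha$ as disjoint. For $t\in X_\alpha$ and $f\in C(X)$ set
$$
F_t=(\pi^\gamma_\alpha)^{-1}(t),\qquad o_t(f)=\osc_{F_t}f,\qquad o_\alpha(f)=\sup_{t\in X_\alpha}o_t(f).
$$
For $\alpha<\gamma$ set also $M_t=(\pi^{\alpha+1}_\alpha)^{-1}(t)$. We have $o_\alpha(f)=2\dist(f,C(X_\alpha))$, so $o_\alpha(f)$ is non-increasing in $\alpha$ and $o_\gamma(f)=0$. If $\lambda$ is a limit ordinal, then $\bigcup_{\alpha<\lambda}C(X_\alpha)$ is dense in $C(X_\lambda)$ by the Stone--Weierstrass theorem. Hence
$$
o_\lambda(f)=\inf_{\alpha<\lambda}o_\alpha(f). \eqno(2.1)
$$

Let $\eta>0$. Since $\gamma$ is countable, there is a strictly decreasing family of positive numbers $(\theta_\alpha)_{\alpha\le\gamma}$ with $\theta_0=\eta$. We call it an {\it $\eta$-scale}. Given a scale, we call $f$ {\it reduced} if $o_\alpha(f)<\theta_\alpha$ for all $\alpha\le\gamma$.

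\medskip
{\bf Lemma 2.3.} {\it If $f$ is not reduced, there is a largest ordinal $\alpha=\alpha(f)$ with $o_\alpha(f)\ge\theta_\alpha$, and $\alpha<\gamma$. Only finitely many $t\in X_\alpha$ satisfy $o_t(f)>\theta_{\alpha+1}$, and the set
$$
S(f)=\{t\in X_\alpha:o_t(f)\ge\theta_\alpha\}
$$
is finite and nonempty.}
\medskip

{\bf Proof.} Suppose $o_\beta(f)\ge\theta_\beta$ for cofinally many $\beta$ below a limit ordinal $\lambda$. Then (2.1) gives $o_\lambda(f)\ge\theta_\lambda$. So a largest $\alpha$ exists, and $\alpha<\gamma$ because $o_\gamma(f)=0$.

As $o_{\alpha+1}(f)<\theta_{\alpha+1}$, there is $g\in C(X_{\alpha+1})$ with $\delta=\theta_{\alpha+1}-2\|f-g\|>0$. If $t\in X_\alpha$ and $o_t(f)>\theta_{\alpha+1}$, then $\osc_{M_t}g>\delta$. By Proposition 2.2(b) there are only finitely many such $t$. Since $o_\alpha(f)\ge\theta_\alpha>\theta_{\alpha+1}$, the supremum $o_\alpha(f)$ is attained at one of them. $\Box$
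\medskip

The {\it rank} of a non-reduced $f$ is the pair $(\alpha(f),|S(f)|)$. Ranks are well ordered lexicographically. Let $t(f)$ be the first element of $S(f)$ in a fixed well-ordering of $\bigcup_\alpha X_\alpha$. The next statement is immediate from the definitions.

\medskip
{\bf Lemma 2.4.} {\it Let $f$ be non-reduced, $\alpha=\alpha(f)$ and $t=t(f)$. Suppose that $o_t(f')<\theta_\alpha$ and that $o_v(f')\le o_v(f)$ for all other $v\in\bigcup_{\beta\ge\alpha}X_\beta$. Then $f'$ is reduced or has smaller rank than $f$.}

\section{SLICELY CONSTANT MAPS}

The notions in this section come from the theory of $\sigma$-slicely continuous maps [13]. Lemmas 3.2--3.4 are versions of facts from that theory, and we prove them in the form we need. For a compact $X$, let $\cM$ be the set of finitely supported signed measures on $X$ of norm at most $1$.

\medskip
{\bf Definition 3.1.} {\it A map $\Phi$ from $A\subset C(X)$ to a set is slicely constant if for each $f\in A$ there are $\mu\in\cM$ and $a>0$ such that $\Phi(g)=\Phi(f)$ for all $g\in A$ with $\mu(g-f)>-a$. It is $\sigma$-slicely constant if $A$ is a countable union of sets on each of which $\Phi$ is slicely constant.}
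\medskip

To prove that a map is $\sigma$-slicely constant we may split its domain into countably many pieces. In particular, maps with countable range are $\sigma$-slicely constant. If $\Phi$ is $\sigma$-slicely constant, so are its restrictions and all functions of $\Phi$. So is $\Phi\circ L$, where $L$ is an affine map which is continuous for the pointwise topologies. We shall use this for maps $Lf=\psi f+h$ and for restrictions to closed sets.

\medskip
{\bf Lemma 3.2.} {\it $X\in\cL$ if and only if for every $\varepsilon>0$ there is a $\sigma$-slicely constant map $P:C(X)\to C(X)$ with $\|Pf-f\|<\varepsilon$ for all $f$.}
\medskip

{\bf Proof.} A set on which such a $P$ is constant has diameter at most $2\varepsilon$, so sufficiency follows from Theorem 1.1.

Conversely, by Stone's theorem the metric space $C(X)$ has a partition $\bigcup_k\cD_k$ into sets of diameter less than $\varepsilon$ such that distinct members of $\cD_k$ are at distance at least $\delta_k>0$. Let $P$ send each member of the partition to one of its points. Theorem 1.1, applied with $\delta_k$, shows that $P$ is $\sigma$-slicely constant on $\bigcup\cD_k$. $\Box$

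\medskip
{\bf Lemma 3.3.} {\it Let $\Phi$ be $\sigma$-slicely constant on $A$. Let $\Psi$ be a map on $A$ which is $\sigma$-slicely constant on each set $\Phi^{-1}(i)$. Then $(\Phi,\Psi)$ is $\sigma$-slicely constant.}
\medskip

{\bf Proof.} After a countable splitting we may assume that $A$ is bounded by some $B\ge1$, that $\Phi$ is slicely constant, and that $\Psi$ is slicely constant on each $\Phi^{-1}(i)$. Let $\mathcal H_i$ be the set of pairs $(\mu,c)\in\cM\times[-B-1,B+1]$ such that $\Phi(g)=i$ for all $g\in A$ with $\mu(g)>c$. For $f\in A$ put
$$
d(f)=\sup\{\mu(f)-c:(\mu,c)\in\mathcal H_{\Phi(f)}\}.
$$
Then $0<d(f)<\infty$. Choose $\nu_f\in\cM$ and a rational $a$ with $0<a<\min\{1,d(f)\}$ such that $\Psi(g)=\Psi(f)$ whenever $\Phi(g)=\Phi(f)$ and $\nu_f(g-f)>-a$. Put $\eta=a/(4B)$. Split $A$ into countably many pieces, on each of which $a$ is fixed and $d$ varies by less than $\eta a/4$.

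Given $f$, choose $(\mu,c)\in\mathcal H_{\Phi(f)}$ with $\mu(f)-c>d(f)-\eta a/4$. Let $g$ lie in the same piece as $f$ and satisfy
$$
(\mu+\eta\nu_f)(g-f)>-\eta a/2. \eqno(3.1)
$$
Then $\mu(g)-c>a-3\eta a/4-2B\eta>0$, so $\Phi(g)=\Phi(f)$. Therefore
$$
\mu(g)-c\le d(g)<\mu(f)-c+\eta a/2 .
$$
Together with (3.1) this gives $\nu_f(g-f)>-a$, so $\Psi(g)=\Psi(f)$. $\Box$
\medskip

We apply Lemma 3.3 to constructions in which a sequence of choices is made for each $f$. Call a choice {\it admissible} if it is a $\sigma$-slicely constant function of $f$ on every set where the preceding choices are fixed. A choice from a countable set is admissible, even when this set depends on the preceding choices.

{\it If for each $f$ a construction stops after finitely many admissible choices, then anything determined by these choices is a $\sigma$-slicely constant function of $f$.} To see this, split the domain according to the number of choices and apply Lemma 3.3 repeatedly.

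\medskip
{\bf Lemma 3.4.} {\it Let $p_i$, $i\in I$, be pointwise lower semicontinuous seminorms on $C(X)$ and let $r>0$. Let $A$ be the set of those $f$ for which $\{i:p_i(f)>r'\}$ is finite for some $r'<r$. Then $I(f)=\{i:p_i(f)\ge r\}$ is $\sigma$-slicely constant on $A$.}
\medskip

{\bf Proof.} For $f\in A$ there is a rational $a>0$ with $p_i(f)\le r-a$ for all $i\notin I(f)$. Put $\Sigma(f)=\sum_{i\in I(f)}p_i(f)$. Split $A$ into countably many pieces, on each of which $a$ and $|I(f)|$ are fixed and $\Sigma$ varies by less than $a/3$.

Given $f$, take a finitely supported measure $\mu\le\sum_{i\in I(f)}p_i$ with $\mu(f)>\Sigma(f)-a/3$. If $g$ is in the same piece and $I(g)\ne I(f)$, then
$$
\mu(g)\le\sum_{i\in I(f)}p_i(g)\le\Sigma(g)-a<\mu(f)-a/3 .
$$
So $I$ is slicely constant on each piece. $\Box$
\medskip

Call a map $R:A\to C(X)$ {\it elementary} if $Rf=\psi_f f+h_f$, where $f\mapsto(\psi_f,h_f)\in C(X)^2$ is $\sigma$-slicely constant. By Lemma 3.3, compositions of elementary maps are elementary.

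\medskip
{\bf Lemma 3.5.} {\it Let $R_k:A\to C(X)$ be elementary maps such that $Gf=\lim_kR_kf$ exists in norm for every $f\in A$. If $P$ is $\sigma$-slicely constant on $G(A)$, then $P\circ G$ is $\sigma$-slicely constant on $A$.}
\medskip

{\bf Proof.} Write $G(A)=\bigcup_nD_n$ with $P$ slicely constant on each $D_n$. For $f\in A$ choose $n$ with $Gf\in D_n$. Choose $\mu_f\in\cM$ and a rational $a>0$ such that $P$ is constant on $\{g\in D_n:\mu_f(g-Gf)>-3a\}$. Then choose $k$ with $\|R_kf-Gf\|<a$. We may assume that $n$, $a$ and $k$ do not depend on $f$.

By Lemma 3.3 it suffices to consider a set on which $R_kf=\psi f+h$ with fixed $\psi$ and $h$. If $f,f'$ are in this set and $\mu_f(\psi\cdot(f'-f))>-a$, then $\mu_f(Gf'-Gf)>-3a$. Hence $PGf'=PGf$. $\Box$

\section{PROOF OF THEOREM 1.5}

We keep the notation of Section 2. Since $\alpha(f)$ takes countably many values, Lemmas 2.3 and 3.4 show that $f\mapsto t(f)$ is $\sigma$-slicely constant on the set of non-reduced functions.

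Tameness is used only in the following lemma.

\medskip
{\bf Lemma 4.1.} {\it Let $q:X\to M$ be a continuous surjection of compacts, let $s$ be a tame point of $M$, and let $r>0$. On the set of $f\in C(X)$ with $|f|<r$ on $q^{-1}(s)$ there is a $\sigma$-slicely constant map $f\mapsto\varphi_f\in C(M)$ such that $0\le\varphi_f\le1$, $\varphi_f(s)=1$, and $|f(x)|<r$ whenever $\varphi_f(q(x))\ne0$.}
\medskip

{\bf Proof.} Fix point-finite families $\cU_1\subset\cU_2\subset\cdots$ as in Definition 1.4. Given $f$, put $u(y)=\max_{q^{-1}(y)}|f|$. This function is upper semicontinuous on $M$. Choose a rational $r_0$ with $u(s)<r_0<r$. Choose $n$ such that $\cU=\cU_n$ covers the compact set $C=\{u\ge r_0\}$. Put $r_j=r-2^{-j}(r-r_0)$, and for $y\in M$ let $\cU(y)$ be the finite set of members of $\cU$ containing $y$.

We enlarge a finite family $\cV\subset\cU$ step by step, starting from $\cV=\emptyset$. Put $N=M\setminus\bigcup\cV$. If $u<r$ on $N$, we stop. Otherwise consider, for finite $\cW\subset\cU$, the seminorms
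$$
p_\cW(g)=\sup\{|g(x)|:q(x)\in N,\ \cU(q(x))=\cW\},\qquad \sup\emptyset=0 .
$$
Let $j$ be the least integer such that $p_\cW(f)\ge r_{j+1}$ for some $\cW$ with $|\cW|=j$. It exists because $u\ge r$ at some point of $N$.

Only finitely many $\cW$ of size $j$ satisfy $p_\cW(f)>r_j$. If not, there are points $y_k\in N$ with $u(y_k)>r_j$ for which the sets $\cU(y_k)$ are distinct and of size $j$. Let $y\in N$ be a cluster point of this sequence. Then $u(y)\ge r_j$, and $\cU(y)\subset\cU(y_k)$ for infinitely many $k$. So $|\cU(y)|<j$ and $p_{\cU(y)}(f)\ge r_j$, contrary to the minimality of $j$.

By Lemma 3.4 we can therefore choose, admissibly, a family $\cW$ of size $j$ with $p_\cW(f)\ge r_{j+1}$. We add its members to $\cV$. Note that $\cW=\cU(y)$ for some $y\in N\cap C$.

Suppose the construction never stops. Then we obtain points $y_1,y_2,\dots\in C$ with $y_k\notin\bigcup\cU(y_l)$ for $l<k$. Each member of $\cU$ contains $y_k$ for at most one $k$. This is impossible, since finitely many members of $\cU$ cover $C$.

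The final family $\cV$ is thus a $\sigma$-slicely constant function of $f$, and $u<r$ outside $\bigcup\cV$. Let $\varphi_f:M\to[0,1]$ be a continuous function, depending only on $\cV$, which equals $1$ at $s$ and vanishes on $\bigcup\cV$. $\Box$
\medskip

The next proposition approximates functions which are only close to $C(X_0)$. It is essential that $r$ may be arbitrarily close to $r'$, because the ratios $\theta_\alpha/\theta_{\alpha+1}$ of a transfinite scale cannot be kept away from $1$.

\medskip
{\bf Proposition 4.2.} {\it Consider a system in which $X_0\in\cL$ and every $s\in X_0$ with $|F_s|>1$ is tame in $X_0$. Let $0<r'<r$. On the set $\{f\in C(X):o_0(f)<2r'\}$ there is a $\sigma$-slicely constant map $h$ with values in $C(X_0)$ such that $\|f-h(f)\|<r$.}
\medskip

{\bf Proof.} We first make the oscillations small while controlling the change in $f$.

\medskip
{\bf Claim.} {\it For all $\rho,\eta>0$ there is an elementary map $R$ on $\{f:o_0(f)<2\rho\}$ with $\|Rf-f\|<\rho$ and $o_0(Rf)<\eta$.}
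\medskip

{\bf Proof of the Claim.} Fix an $\eta$-scale and put $f_0=f$. Suppose $f_k$ is defined and not reduced. Let $t=t(f_k)$ and let $s$ be the projection of $t$ to $X_0$. As $F_s\supset F_t$ and $o_t(f_k)>0$, the point $s$ is tame.

Choose a rational $c$ such that the original function $f$ satisfies $|f-c|<\rho$ on $F_s$. Lemma 4.1, applied to $\pi^\gamma_0$, $s$, $\rho$ and $f-c$, gives a function $\varphi\in C(X_0)$. Put
$$
f_{k+1}=(1-\varphi)f_k+c\varphi .
$$
Once the earlier choices are fixed, $f_k$ has the form $\psi f+g$ with fixed $\psi$ and $g$. So the choices of $t$, $c$ and $\varphi$ are admissible.

Since $f_{k+1}-f=(1-\varphi)(f_k-f)+\varphi(c-f)$, and $|c-f|<\rho$ wherever $\varphi\neq0$, induction gives $\|f_k-f\|<\rho$ for all $k$. For every point $v$ of the system, $\varphi$ is constant on $F_v$, so $o_v(f_{k+1})\le o_v(f_k)$. Moreover $o_t(f_{k+1})=0$, because $\varphi(s)=1$. By Lemma 2.4 we reach a reduced function after finitely many steps. We call it $Rf$. $\Box$
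\medskip

Put $\rho_0=r'$ and take $\rho_k>0$ with $\sum_{k\ge1}\rho_k<(r-r')/2$. Let $R^{(k)}$ be the map of the Claim for $\rho=\rho_k$ and $\eta=2\rho_{k+1}$. The maps $R_k=R^{(k)}\circ\dots\circ R^{(0)}$ are elementary. For each $f$ the sequence $R_kf$ converges in norm to a function $Gf$ with $o_0(Gf)=0$ and $\|Gf-f\|<(r+r')/2$. In particular $Gf\in C(X_0)$.

Let $P$ be given by Lemma 3.2 for $X_0$ and $\varepsilon=(r-r')/2$. Finitely supported measures lift from $X_0$ to $X$, so $P$ is also $\sigma$-slicely constant on $C(X_0)$ regarded as a subset of $C(X)$. By Lemma 3.5, $h=P\circ G$ is as required. $\Box$

\medskip
{\bf Proposition 4.3.} {\it Consider a system in which, for all $\alpha<\gamma$ and $t\in X_\alpha$, the fiber $M_t$ is in $\cL$ and every $s\in M_t$ with $|F_s|>1$ is tame in $M_t$. For every $\eta>0$ there is a $\sigma$-slicely constant map $g_\eta:C(X)\to C(X)$ such that
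$$
o_0(f-g_\eta(f))<\eta\quad\text{and}\quad\|g_\eta(f)\|<\tfrac12o_0(f)+\eta. \eqno(4.1)
$$}

{\bf Proof.} Fix an $\eta$-scale and put $f_0=f$. Suppose $f_k$ is defined and not reduced, and let $\alpha=\alpha(f_k)$ and $t=t(f_k)$. The spaces $(\pi^\beta_\alpha)^{-1}(t)$, $\alpha<\beta\le\gamma$, form a system with first term $M_t$ and last term $F_t$. It satisfies the assumptions of Proposition 4.2.

Since $o_{\alpha+1}(f_k)<\theta_{\alpha+1}$, we may apply that proposition to $f_k|_{F_t}$ with $r'=\theta_{\alpha+1}/2$ and $r=\theta_\alpha/2$. We obtain $h\in C(M_t)$ with $|f_k-h|<\theta_\alpha/2$ on $F_t$. By Proposition 2.2(c), $h$ has an extension $\tilde h\in C(X_{\alpha+1})$ which is constant on $M_v$ for every $v\in X_\alpha\setminus\{t\}$. We take one that depends only on $t$ and $h$, and put
$$
f_{k+1}=f_k-\tilde h .
$$
Once the earlier choices are fixed, $f_k$ is a fixed translate of $f$. So the choices of $t$ and $h$ are admissible.

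We have $o_t(f_{k+1})<\theta_\alpha$, and $o_v(f_{k+1})=o_v(f_k)$ for all other $v\in\bigcup_{\beta\ge\alpha}X_\beta$. Oscillations on lower levels may grow, but by Lemma 2.4 the construction still ends with a reduced function $f_n$. The sum $g=f-f_n$ of the subtracted functions is a $\sigma$-slicely constant function of $f$, and $o_0(f-g)<\eta$.

Finally choose $g'\in C(X_0)$, depending only on $g$, with $\|g-g'\|<(o_0(g)+\eta)/2$. As $o_0(g)<o_0(f)+\eta$, the map $g_\eta(f)=g-g'$ satisfies (4.1). $\Box$
\medskip

If $X_0$ is a point, then $f-g_\eta(f)$ is within $\eta$ of a rational constant, and Lemma 3.2 already gives $X\in\cL$. For general $X_0$ we add a three-space argument, as in [4] and [10].

\medskip
{\bf Proof of Theorem 1.5.} If $X_\gamma\in\cL$, we restrict the norm to $C(X_0)$ and get $X_0\in\cL$.

Conversely, let $X_0\in\cL$. Cut the system at $X_{\alpha+1}$ for each of the finitely many exceptional $\alpha$ in (ii). In each of the resulting systems only the last projection can be exceptional, and for points $s$ of the last space the set $F_s$ is a singleton. Treating these systems in turn, we may assume that Proposition 4.3 applies.

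Define elementary maps by $R_0f=f$ and
$$
R_kf=R_{k-1}f-g_{2^{-k}}(R_{k-1}f).
$$
Each map $f\mapsto f-R_kf$ is $\sigma$-slicely constant. By (4.1), $o_0(R_kf)<2^{-k}$ for $k\ge1$, and $\|R_kf-R_{k-1}f\|<2^{1-k}$ for $k\ge2$. So $R_kf$ converges in norm to some $Gf\in C(X_0)$.

Given $\varepsilon>0$, fix $k$ such that $\|R_kf-Gf\|<\varepsilon/2$ for all $f$. Let $P$ be given by Lemma 3.2 for $X_0$ and $\varepsilon/2$. The map
$$
f\mapsto(f-R_kf)+PGf
$$
is $\sigma$-slicely constant by Lemmas 3.5 and 3.3, and it moves each $f$ by less than $\varepsilon$. By Lemma 3.2, $X\in\cL$. $\Box$

\medskip
{\bf Remark.} Theorem 1.5 remains true if $\cL$ is replaced by the class of compacts $X$ for which $C(X)$ is merely LUR renormable. One takes for $\cM$ the unit ball of $C(X)^*$, uses the version of Theorem 1.1 for weakly open half-spaces [12], and lifts measures by the Hahn--Banach theorem.

\section{PROOF OF THEOREM 1.7}

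For $\alpha<\omega_1$ let $G_\alpha$ be the group of finitely supported functions $\alpha\to\mathbb Z_3$. Let $e_\beta$ be the indicator of $\beta$. We write $|u|$ for the length of a transfinite sequence $u$, and $u|\alpha$ for its restriction to $\alpha$.

We use a coherent Suslin tree $T=\bigcup_{\alpha<\omega_1}T_\alpha$, ordered by extension, with the following properties: each $T_\alpha\subset\mathbb Z_3^\alpha$ is a coset of $G_\alpha$, the set $T$ is closed under restrictions, and every antichain in $T$ is countable.

Such trees are well known to exist under $\diamondsuit$, and we recall why. At a successor step take all one-term extensions. At a limit $\lambda$, let $A$ be the set guessed by $\diamondsuit$ if it is a maximal antichain of $\bigcup_{\alpha<\lambda}T_\alpha$, and let $A=\{\emptyset\}$ otherwise. Enumerate $G_\lambda$ as $(d_n)$. Choose nodes $b_0\subset b_1\subset\cdots$ with lengths cofinal in $\lambda$ so that the domain of $b_n$ contains the support of $d_n$, and $b_n+d_n$ extends a member of $A$. Put $T_\lambda=(\bigcup_nb_n)+G_\lambda$. Every node of $T_\lambda$ extends a member of $A$, so the usual argument shows that all antichains are countable. This is our only use of $\diamondsuit$.

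Let $Z_\alpha$ be the set of all $z\in[-1,1]^T$ such that $z(u)=0$ for $|u|<\alpha$, $z(u)=z(u|\alpha)$ for $|u|\ge\alpha$, and
$$
z(s)+z(s+e_\beta)+z(s+2e_\beta)=0\qquad(s\in T_\alpha,\ \beta<\alpha). \eqno(5.1)
$$
The sets $Z_\alpha$ are compact, convex and symmetric, and any two of them meet only at $0$. Put
$$
Z=\bigcup_{\alpha<\omega_1}Z_\alpha,\qquad Z_{\le\beta}=\bigcup_{\alpha\le\beta}Z_\alpha,\qquad Z_{>\beta}=\bigcup_{\beta<\alpha<\omega_1}Z_\alpha ,
$$
and let $Z_{\omega_1}=\{0\}$. Each defining condition of $Z_\alpha$ is also satisfied by the points of $Z_{\alpha'}$ for all $\alpha'$ sufficiently close to $\alpha$. Hence, for nets,
$$
z_\xi\in Z_{\alpha_\xi},\quad z_\xi\to z,\quad\alpha_\xi\to\alpha\ \text{in }[0,\omega_1]\quad\Longrightarrow\quad z\in Z_\alpha. \eqno(5.2)
$$
So $Z$, $Z_{\le\beta}$ and $Z_{>\beta}$ are compact. The space $Z_{\le\beta}$ is metrizable, since its points are determined by the countably many coordinates of length at most $\beta$.

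The next lemma adapts arguments of Day [1] and Haydon [6].

\medskip
{\bf Lemma 5.1.} {\it $C(Z)$ has no equivalent strictly convex norm.}
\medskip

{\bf Proof.} Let $x_u(z)=z(u)$. If $u\in T_\beta$ and $v\in T$ properly extends $u$, then
$$
x_v+x_{v+e_\beta}+x_{v+2e_\beta}=3x_u. \eqno(5.3)
$$
Indeed, on $Z_\alpha$ with $\alpha\le\beta$ the four functions coincide. For $\beta<\alpha\le|v|$ both sides vanish by (5.1), and for $\alpha>|v|$ all four functions vanish.

Also $x_{u^\frown0}\ne x_{u^\frown1}$. To see this, let $d(v)$ be the number of places where $v\in T_{\beta+1}$ differs from $u^\frown0$. The formula $z(v)=(-1/2)^{d(v)}$ defines a point of $Z_{\beta+1}$ at which the two functions differ.

Let $|||\cdot|||$ be an equivalent norm. Given $s\in T$ and $\eta>0$, put $b=\sup_{u\supset s}|||x_u|||$ and pick $u\supset s$ with $|||x_u|||>b-\eta$. By (5.3),
$$
b-3\eta<|||x_v|||\le b\qquad\text{for all }v\supset u .
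$$
So for each $n$ there is a maximal antichain $A_n$ of $T$ such that $|||x_v|||$ varies by at most $1/n$ above each member of $A_n$.

These antichains are countable, so a node $u$ of sufficiently high level extends a member of every $A_n$. Then $|||x_v|||$ is constant for $v\supset u$. By (5.3), $x_u$ is the average of the three functions $x_{u^\frown j}$, which have the same norm as $x_u$ and are not all equal. So the norm is not strictly convex. $\Box$
\medskip

The functions $x_u$ are linear on each $Z_\alpha$. We now show that the obstruction disappears for functions which are constant on $\rho Z$. The reason is that an additive function vanishing near zero vanishes identically.

\medskip
{\bf Proposition 5.2.} {\it For $0<\rho<1$, the quotient $Z/\rho Z$ obtained by collapsing $\rho Z$ to a point belongs to $\cL$.}
\medskip

{\bf Proof.} We identify $C(Z/\rho Z)$ with the space $E$ of functions in $C(Z)$ that are constant on $\rho Z$. With indices in $\mathbb Z_3$, let
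$$
\Delta_\alpha=\{(z_0,z_1,z_2)\in Z_\alpha^3:z_0+z_1+z_2=0\}.
$$
For $(z_j)\in\Delta_\alpha$ define $w_j\in Z_{\alpha+1}$ by
$$
w_j(s^\frown i)=z_{i+j}(s)\qquad(s\in T_\alpha,\ i\in\mathbb Z_3).
$$
Condition (5.1) for $w_j$ is inherited from the $z_i$ when $\beta<\alpha$. For $\beta=\alpha$ it is the equality $z_0+z_1+z_2=0$. The same equality gives $(w_0,w_1,w_2)\in\Delta_{\alpha+1}$. Put
$$
m_\alpha(f)=\sup_{(z_j)\in\Delta_\alpha}\Big|\sum_jf(w_j)-\sum_jf(z_j)\Big| .
$$
This is a pointwise lower semicontinuous seminorm. It vanishes on constants, and $m_\alpha(f)\le6\|f\|$.

\medskip
{\bf Claim 1.} {\it $(m_\alpha(f))_{\alpha<\omega_1}\in c_0(\omega_1)$ for every $f\in C(Z)$.}
\medskip

{\bf Proof of Claim 1.} By the Stone--Weierstrass theorem we may assume that $f$ depends on finitely many coordinates $u_1,\dots,u_k$. Any two of these differ at only finitely many places of their common domain. So, for all but finitely many $\alpha$, no $u_l$ has length $\alpha$, and all $u_l$ longer than $\alpha$ take a common value $i$ at $\alpha$. For such $\alpha$ we have $w_j(u_l)=z_{i+j}(u_l)$ for all $j$ and $l$. Hence $f(w_j)=f(z_{i+j})$ and $m_\alpha(f)=0$. $\Box$

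\medskip
{\bf Claim 2.} {\it If $f\in E$ and $m_\alpha(f)=0$ for all $\alpha\ge\beta$, then $f=f(0)$ on $Z_\alpha$ for all $\alpha\ge\beta$.}
\medskip

{\bf Proof of Claim 2.} We may assume that $f=0$ on $\rho Z$. For $\alpha\le\omega_1$ put
$$
D_\alpha=\max_{(z_j)\in\Delta_\alpha}|f(z_0)+f(z_1)+f(z_2)| .
$$
For $\beta\le\alpha<\omega_1$ we have $D_\alpha\le D_{\alpha+1}$, since $m_\alpha(f)=0$ and $(w_j)\in\Delta_{\alpha+1}$. By compactness and (5.2), $\limsup_{\alpha\to\lambda}D_\alpha\le D_\lambda$ for every limit ordinal $\lambda\le\omega_1$. By induction $D_\alpha$ is non-decreasing on $[\beta,\omega_1]$. As $D_{\omega_1}=0$, we get $D_\alpha=0$ for all $\alpha\ge\beta$.

Let $z\in Z_\alpha$ with $\alpha\ge\beta$. The triples $(z/2,-z/2,0)$ and $(z,-z/2,-z/2)$ give $f(z)=2f(z/2)$. Thus $f(z)=2^nf(2^{-n}z)$ for all $n$, and this is $0$ once $2^{-n}\le\rho$. $\Box$
\medskip

For $f\in E$ let $\beta_k(f)$ be the largest $\alpha$ with $m_\alpha(f)\ge1/k$, or $0$ if there is none. By Claim 1 and Lemma 3.4, each $\beta_k$ is $\sigma$-slicely constant. We have $m_\alpha(f)=0$ whenever $\alpha>\beta_k(f)$ for all $k$. So, by Claim 2, $f=f(0)$ on the intersection of the decreasing compact sets $Z_{>\beta_k(f)}$.

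Given $\varepsilon>0$, we can therefore choose $k$ such that $|f-f(0)|<\varepsilon$ on $Z_{>\beta}$, where $\beta=\beta_k(f)$. The function equal to $f$ on $Z_{\le\beta}$ and to $f(0)$ on $Z_{>\beta}$ is continuous and is within $\varepsilon$ of $f$. It belongs to
$$
E_\beta=\{g\in E:g\text{ is constant on }Z_{>\beta}\}.
$$
The space $E_\beta$ is separable, because it embeds isometrically in $C(Z_{\le\beta})$. Choose $Pf$ in a fixed countable dense subset of $E_\beta$ with $\|Pf-f\|<\varepsilon$. The choices of $k$, $\beta$ and $Pf$ are admissible, so Lemma 3.2 applies. $\Box$

\medskip
{\bf Proof of Theorem 1.7.} Put $X_n=Z/2^{-n}Z$, with the natural projections, and let $K=X_1$. The space $X_0$ is a point, and Proposition 5.2 gives (a). The only nontrivial fiber of $X_{n+1}\to X_n$ is $2^{-n}Z/2^{-n-1}Z$, which is homeomorphic to $K$. This is (b). Since $\bigcap_n2^{-n}Z=\{0\}$, the limit of the sequence is $Z$, and Lemma 5.1 gives (c).

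Finally, a point of $Z_\alpha\setminus\frac12Z$ has the metrizable neighborhood $Z\setminus(Z_{>\alpha}\cup\frac12Z)$. So $K$ is first countable at every point other than the collapsed one. $\Box$

\bigskip
\begin{center}
{\bf References}
\end{center}

[1] M.M. Day, Strict convexity and smoothness of normed spaces, Trans. Amer. Math. Soc., 78 (1955), 516--528.

[2] R. Deville, G. Godefroy, V. Zizler, Smoothness and renormings in Banach spaces, Pitman Monographs and Surveys in Pure and Appl. Math. 64, Longman, Harlow, 1993.

[3] V.V. Fedorchuk, Fully closed mappings and their applications, J. Math. Sci., 136 (2006), 4201--4291.

[4] G. Godefroy, S. Troyanski, J. Whitfield, V. Zizler, Three-space problem for locally uniformly rotund renormings of Banach spaces, Proc. Amer. Math. Soc., 94 (1985), 647--652.

[5] S.P. Gul'ko, A.V. Ivanov, M.S. Shulikina, S. Troyanski, Locally uniformly rotund renormings of the spaces of continuous functions on Fedorchuk compacts, arXiv:1811.09200.

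[6] R. Haydon, Trees in renorming theory, Proc. London Math. Soc., 78 (1999), 541--584.

[7] R. Haydon, J. Jayne, I. Namioka, C.A. Rogers, Continuous functions on totally ordered spaces that are compact in their order topologies, J. Funct. Anal., 178 (2000), 23--63.

[8] R. Haydon, C.A. Rogers, A locally uniformly convex renorming for certain $C(K)$, Mathematika, 37 (1990), 1--8.

[9] A.V. Ivanov, On Fedorchuk compacta, in: Mappings and Functors, Izd. Mosk. Univ., 1984, 31--40 (in Russian).

[10] T. Manev, Fully closed mappings and LUR renormability, Studia Math., 278 (2024), 69--79. Section numbers refer to arXiv:2312.03914.

[11] T. Manev, Continuous functions on limits of F-decomposable systems, arXiv:2503.16626.

[12] A. Molt\'o, J. Orihuela, S. Troyanski, Locally uniformly rotund renorming and fragmentability, Proc. London Math. Soc., 75 (1997), 619--640.

[13] A. Molt\'o, J. Orihuela, S. Troyanski, M. Valdivia, A nonlinear transfer technique for renorming, Lecture Notes in Math. 1951, Springer, Berlin, 2009.

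[14] M. Raja, On locally uniformly rotund norms, Mathematika, 46 (1999), 343--358.

\end{document}
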